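\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\title{Stable Casimir vacuum of the conformal Standard Model\\ in the Early Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Casimir condensate of the top quark has been proposed as a substitute for
the tachyon mass of the Higgs field. Here the condensate is calculated together
with the masses it generates, at leading order in weak coupling, with the $W$
and $Z$ bosons and all Wilson lines included. On a torus the top-quark
mechanism alone has no stable vacuum once the photon Wilson line is free to
move. It is shown that on each of the other five compact orientable flat
topologies the complete Standard Model without a mass term has a locally stable
broken vacuum, if the space is sufficiently elongated. The half-turn space is
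solved explicitly. The solution yields calculated values of the condensate and
of the Higgs self-couplings, which differ from those obtained with a constant
condensate.
\end{abstract}

\section{Introduction}

The usual source of masses in a classically conformal theory is dimensional
transmutation \cite{CW}. In the Standard Model (SM) it fails at one loop,
because the top quark is too heavy. However, Pervushin and collaborators
\cite{source} proposed that the scale is supplied by the finite volume of the
Early Universe, through a Casimir condensate of that same quark. Their potential
\begin{equation}\label{old}
V_{\rm cond}=\frac{\lambda^2}{8}\phi^4-g_t\phi\,\langle t\bar t\rangle ,
\end{equation}
with $g_t=1/\sqrt2$ and $m_h=v/2$, gives $\langle t\bar t\rangle/M_t^3=1/3$ and
$\lambda^2=1/6$. The trilinear coupling $\kappa=vV'''/(3V'')$, which is $1$ in
the tree-level SM, becomes $2/3$. In \cite{source} and in the related papers
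\cite{related} the condensate is held constant when the potential is varied,
and stability against the gauge fields is not examined. A Casimir condensate
was later calculated for a conformal scalar field \cite{AP}.

In the present paper we construct vacua in which this mechanism operates. The
first change with respect to \cite{source} is self-consistency: the condensate
is obtained from the spectrum of a definite space and depends on the mass that
it produces. Topological mass generation is an old idea \cite{FT}, and periodic
fermions are known to favour symmetry breaking in four-fermion models
\cite{IIFY}. Those models have no gauge fields.

The second change is that the gauge fields are dynamical. Their Wilson lines
alter the boundary conditions of the fermions \cite{Hosotani,HOST} and drive
them away from the periodic ones \cite{vanBaal}. The closest recent study is
that of Zhang \cite{Zhang}, who treats the SM on a small torus with
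antiperiodic fermions and finds a barrier that holds the Higgs field near the
origin. He notes that periodic top modes would outweigh this barrier, and also
that periodic fermions with trivial holonomy are not the one-loop vacuum. The
problem is thus to keep the symmetry-breaking effect while stabilizing the
Wilson lines.

The third change is the topology, and it solves this problem. There are six
compact orientable flat three-manifolds \cite{HW}. Their Dirac spectra and
Casimir energies have been studied in \cite{Pfaffle,flat}. On the five that are
not tori, the rotations in the identifications remove the dangerous Wilson
lines. We show that the remaining ones are stable and that a broken vacuum
exists in all five cases. For the half-turn space we also prove its uniqueness
and calculate the quantities that replace $1/3$, $1/6$ and $2/3$.

\section{The Casimir Potential of a Flat Finite Universe}

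As in \cite{source}, we use conformal variables and a conformally coupled Higgs
field. The space is a fixed compact flat background of volume $\Omega$, and the
expansion is assumed slow compared with the frequencies of the fields. We write
\begin{equation}
x=M_t^2=g_t^2\phi^2,\qquad M_W^2=c_Wx,\qquad M_Z^2=c_Zx,\qquad 0<c_W,c_Z\le1 ,
\end{equation}
and neglect the other Yukawa couplings. The mass term of the Higgs field is
renormalized to zero.

We use the Coleman--Weinberg counting. The gauge couplings and $g_t$ are of
order $g$, $\lambda^2=O(g^4)$, and $g\to0$ at fixed $x$ and fixed geometry. The
leading potential consists of the quartic term and the zero-point energies of
the fermions and vector bosons. It is gauge independent \cite{AFS}, and scalar
loops enter at higher order.

In this limit the only bosonic modes without a classical restoring force are
the zero harmonic of $|\phi|$ and the photon and gluon Wilson lines. All other
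modes have positive frequencies of order $g^0$. We therefore call a stationary
point with $x>0$ a \textit{stable vacuum} if the Hessian of the potential in
$x$ and the Wilson lines is positive definite. This is local stability.
Symmetry breaking in a finite volume means that $|\phi|$ is localized near
$v\ne0$, here with relative width $O(g^{1/2})$.

Let $\Theta(s)=\sum_k e^{-sk^2}$ denote a trace over spatial modes. For
$\Theta_t$ we take two-component spinors of three colours, and for $\Theta_W$
and $\Theta_Z$ three-component vectors. The $x$-dependent vacuum energy is
$-\sum_t\omega+\sum_W\omega+\frac12\sum_Z\omega$. Inserting the analytically
continued representation
$\omega=-(4\pi)^{-1/2}\int_0^\infty ds\,s^{-3/2}e^{-s\omega^2}$, we obtain
$V(\phi)=U(x)$ with
\begin{align}
U(x)&=\frac{\lambda^2x^2}{8g_t^4}
-\frac{3w_0x^2}{16\pi^2}\Big(\ln\frac{x}{\mu^2}-\frac32\Big)
+\frac{3}{8\pi^2}\int_0^\infty\frac{ds}{s^3}\,e^{-sx}\,[w(s)-w_0],\label{U}\\
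w(s)&=\frac{(4\pi s)^{3/2}}{6\Omega}\Big[\Theta_t(s)-\sqrt{c_W}\,\Theta_W(s/c_W)
-\tfrac12\sqrt{c_Z}\,\Theta_Z(s/c_Z)\Big].\label{w}
\end{align}
Here $w_0=w(0)=1-c_W^2/2-c_Z^2/4>0$. The difference $w-w_0$ is exponentially
small as $s\to0$, so the Casimir term is finite. Equation (\ref{U}) fixes our
scheme for the running coupling $\lambda^2(\mu)$.

The condition $U'=0$ is the gap equation
\begin{equation}\label{gap}
\frac{\lambda^2}{2g_t^4}=G(x)\equiv\frac{3w_0}{4\pi^2}\Big(\ln\frac{x}{\mu^2}-1\Big)
+\frac{3}{4\pi^2x}\int_0^\infty\frac{ds}{s^2}\,e^{-sx}(w-w_0).
\end{equation}
Two further functions are independent of $\lambda$ and $\mu$:
\begin{align}
P(x)&\equiv\frac{4\pi^2}{3}(xU''-U')=-\frac{w_0x}{2}
+\frac12\int_0^\infty\frac{ds}{s^2}(1+sx)e^{-sx}(w-w_0),\label{P}\\
Q(x)&\equiv-2P'(x)=x\int_0^\infty ds\,e^{-sx}w(s).\label{Q}
\end{align}
Differentiation gives $G'=-3P/(2\pi^2x^2)$ and $(xU'-2U)'=3P/(4\pi^2)$. At a
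stationary point, with $m_h^2=V''(v)$ as in \cite{source}, one has
$m_h^2v^2=4x^2U''$ and $\kappa=1+2xU'''/(3U'')$. Hence
\begin{equation}\label{rules}
p\equiv\frac{\pi^2m_h^2v^2}{3M_t^4}=\frac{P}{x},\qquad
\kappa=1-\frac{Q}{3p},\qquad
U(x)-U(0)=-\frac{3}{8\pi^2}\int_0^xP(y)\,dy .
\end{equation}
A positive Higgs mass squared thus requires $P>0$. In infinite space
$P=-w_0x/2$ is negative.

Consider first a torus with an arbitrary period lattice $\{\ell\}$, and keep
only the top loop. The photon Wilson line shifts the top momenta by a vector
$\alpha$, in which we also absorb the spin structure. Then
$w=\sum_\ell e^{-\ell^2/4s}\cos(\alpha\cdot\ell)$, $w_0=1$, and the Casimir
term of (\ref{U}) is
\begin{equation}\label{torus}
\frac{3M_t^2}{\pi^2}\sum_{\ell\ne0}\frac{K_2(M_t|\ell|)}{\ell^2}\cos(\alpha\cdot\ell).
\end{equation}
At $\alpha=0$ the constant top modes contribute $-6M_t/\Omega$ to $U$, which is
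a linear term of the form (\ref{old}).

The Bessel equation gives
$(\partial_M^2-3M^{-1}\partial_M)[M^2K_2(M|\ell|)]=\ell^2M^2K_2(M|\ell|)$, while
$\nabla_\alpha^2$ multiplies each term of (\ref{torus}) by $-\ell^2$. Only the
logarithm in (\ref{U}) survives the sum of these two operators:
\begin{equation}\label{earnshaw}
\Big(\frac{\partial^2}{\partial M_t^2}-\frac{3}{M_t}\frac{\partial}{\partial M_t}
+\nabla^2_\alpha\Big)U=-\frac{3M_t^2}{2\pi^2}.
\end{equation}
At a stationary point the trace of the Hessian is therefore negative, in analogy
with Earnshaw's theorem. \textit{The Higgs--top model with a dynamical photon
Wilson line has no stable broken vacuum on any flat torus.}

The other SM fields cannot rescue the linear term. If the top quark has a
constant mode, so do the $u$ and $c$ quarks. A photon Wilson line lowers their
energy by an amount proportional to $|\alpha|$. No boson compensates this cusp,
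since the $W$ is massive at $x>0$.

\section{Conformal Standard Model beyond the Torus}

Four of the other flat spaces are screw spaces. One takes a two-dimensional
torus of area $A$ and identifies a shift $h$ along the perpendicular axis with
a rotation by $2\pi/q$, where $q=2,3,4,6$. We choose the trivial gauge bundle
and make all fields periodic in the transverse plane. Under the screw motion, a
component with spin projection $j$ acquires the phase
\begin{equation}\label{phases}
\theta_j=\frac{2\pi j}{q}\quad\text{(bosons)},\qquad
\theta_j=\pi+\frac{2\pi j}{q}\quad\text{(fermions)}.
\end{equation}
This is one of the ordinary spin structures of these spaces. A constant
transverse gauge field is not invariant under the rotation, so only the axial
Wilson lines remain.

The modes form one-dimensional towers. Those with $k_\perp=0$ live on a circle
of length $h$ with phase $\theta_j$. Each rotation orbit of $k_\perp\neq0$
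gives one tower on a circle of length $qh$ with phase $q\theta_j$, and
$k_\perp^2$ is added to its squared mass. For mass $M$, length $d$ and phase
$\theta$, the sum of frequencies minus its infinite-length value is
\begin{equation}
E=\frac1\pi\int_0^\infty dk\,\ln\big|1-e^{i\theta-u}\big|^2,\qquad u=d\sqrt{k^2+M^2}.
\end{equation}
A Dirac fermion contributes $-E$ for each of $j=\pm\frac12$. The $W$
contributes $+E$ for $j=0,\pm1$, and a conjugate pair of off-diagonal gluons
contributes $+E$ for $j=\pm1$.

A Wilson line shifts the momenta $k_n=(2\pi n+\theta)/d$ by $\alpha$, that is,
$\theta\to\theta+\alpha d$. Differentiating either the integral or the
subtracted mode sum, we find
\begin{equation}\label{E2}
\frac{\partial^2E}{\partial\alpha^2}
=\frac{d^2}{\pi}\int_0^\infty dk\,\frac{\cos\theta\cosh u-1}{(\cosh u-\cos\theta)^2}
=\sum_n\frac{M^2}{(k_n^2+M^2)^{3/2}}-\frac d\pi .
\end{equation}
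The first form is negative for $\cos\theta\le0$, and positive for $\theta=0$,
$M>0$. The second form is never less than $-d/\pi$, and equals $-d/\pi$ for
$M=0$, $\theta\notin2\pi\mathbb Z$.

Let $\alpha$ now be the shift for unit electric charge. We diagonalize the
gluon Wilson line and call its eigenvalues $\alpha_c$, with $\sum_c\alpha_c=0$.
By the symmetry $j\to-j$, the energy is even under simultaneous reversal of all
these shifts. At zero shifts its gradient in the Wilson lines and the mixed
derivatives with $x$ therefore vanish. The towers with $k_\perp=0$ contribute
to the second variation as follows, in units of $2h/\pi$:
\begin{center}
\begin{tabular}{ll}
five light quarks and three charged leptons & $5\sum_c\alpha_c^2+\frac{20}{3}\alpha^2$,\\[2pt]
gluons & $-\sum_{c<c'}(\alpha_c-\alpha_{c'})^2=-3\sum_c\alpha_c^2$,\\[2pt]
$W$ boson & at least $-\alpha^2$,\\[2pt]
top quark & non-negative, as $\cos\theta_j=-\cos(\pi/q)\le0$.
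\end{tabular}
\end{center}
The bosonic towers with $k_\perp\ne0$ are periodic and contribute positively.
For even $q$ the fermionic ones are antiperiodic and also contribute
positively. The total energy thus obeys
\begin{equation}\label{hess}
\delta^2E_{\rm tot}\ \ge\ \frac{2h}{\pi}\Big(2\sum_c\alpha_c^2+\frac{17}{3}\alpha^2\Big)
\qquad(q=2,4,6)
\end{equation}
for every shape and every $x>0$. For $q=3$ the fermionic towers with
$k_\perp\neq0$ are periodic. By (\ref{E2}) their sum is exponentially small in
$h$, uniformly in $x$, so the form is positive for large $h$. The colour
direction is stable because there are more light flavours than colours.

It remains to find $x$ with $P(x)>0$. Let $h\to\infty$ at fixed $x>0$. The
top, $W$ and $Z$ towers are all massive, so their $E$ vanish exponentially,
together with the $x$-derivatives. Hence $P$ tends to the function $P_\infty$
built from
\begin{equation}\label{winf}
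w_\infty(s)=\sum_{\ell}\Big(e^{-\ell^2/4s}-\frac{c_W^2}{2}e^{-c_W\ell^2/4s}
-\frac{c_Z^2}{4}e^{-c_Z\ell^2/4s}\Big),
\end{equation}
where $\ell$ runs over the transverse lattice. At large $s$, Poisson summation
gives $w_\infty=4\pi\sigma s/A$ up to exponentially small terms, and (\ref{P})
yields
\begin{equation}\label{log}
P_\infty(x)=\frac{2\pi\sigma}{A}\ln\frac1{xA}+O(1)\quad(x\to0),\qquad
\sigma=1-\frac{c_W}{2}-\frac{c_Z}{4}\ge\frac14 .
\end{equation}
The coefficient is proportional to $4M_t^2-2M_W^2-M_Z^2$, which is Veltman's
combination \cite{Veltman} at this order. The large top mass, which spoils
dimensional transmutation, gives the Casimir term the required sign.

Now prescribe any $p>0$. By (\ref{log}) there is an $x_0$ with
$P_\infty(x_0)>px_0$, and then $P(x_0)>px_0$ for all large $h$. On the other
hand, $P/x\to-w_0/2$ as $x\to\infty$. So $P(x)=px$ for some $x>x_0$, and
(\ref{gap}) gives the coupling for which this point is stationary. It is a
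stable vacuum by (\ref{rules}) and the positivity in the Wilson lines. Since
$G'\ne0$ there, it persists on an open interval of $\lambda^2$.

The last topology is the Hantzsche--Wendt space. Its fundamental group is
generated by two half-turn screws $\gamma_1,\gamma_2$ with perpendicular axes,
subject to
\begin{equation}
\gamma_1\gamma_2^2\gamma_1^{-1}=\gamma_2^{-2},\qquad
\gamma_2\gamma_1^2\gamma_2^{-1}=\gamma_1^{-2}.
\end{equation}
The translations $\gamma_1^2,\gamma_2^2,(\gamma_1\gamma_2)^2$ define a fourfold
covering torus with sides $L_1,L_2,L_3$. We lift $\gamma_1,\gamma_2$ to spinors
as $i\sigma_1,i\sigma_2$, with $\sigma_{1,2}$ the Pauli matrices. The three
translations then act with signs $(-,-,-)$. The relations also admit the
character $\chi(\gamma_1)=\chi(\gamma_2)=i$, whose signs are $(-,-,+)$.

The unbroken gauge group is $[SU(3)\times U(1)_{\rm em}]/\mathbb Z_3=U(3)$. If
an element acts on down-type quarks as $H$, it acts on up-type quarks as
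$H/\det H$ and on $W^+$ as $1/\det H$. We choose the flat connection
$H={\rm diag}(\chi,1,1)$. On the covering torus the fields have the signs
\[
t:\ (-,-,-),\ (+,+,-),\ (+,+,-);\qquad W:\ (-,-,+);\qquad Z:\ (+,+,+).
\]
This connection has no continuous Wilson lines. The gluons twisted by
$\chi^{\pm1}$ are antiperiodic in two directions, and for untwisted gauge
fields no constant vector is invariant under both half-turns. Only the
condition $P>0$ has to be checked.

Each trace $\Theta$ is the average of four traces on the covering torus, one
with the identity and three with a screw inserted. A screw receives
contributions only from momenta along its axis. The screws about the first two
axes thus give terms independent of $L_3$, which contribute $O(1/L_3)$ to $P$.
The third has displacement at least $L_3/2$, and its contribution is
exponentially small. In the limit $L_3\to\infty$, fields that are antiperiodic
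in the transverse plane have no $k_\perp=0$ tower and give no logarithm.
Equation (\ref{log}) therefore holds with $\sigma$ replaced by
$\frac23-\frac14c_Z\ge\frac5{12}$, and the preceding argument applies unchanged.

We have obtained the main result. \textit{Let $M_W,M_Z\le M_t$, and prescribe
any $p>0$. On each of the five non-toroidal compact orientable flat topologies,
for a fixed cross-section and a sufficiently long axis, the SM without a Higgs
mass term has at leading order a stable broken vacuum with
$m_h^2v^2=3pM_t^4/\pi^2$, at the coupling given by (\ref{gap}). The vacuum
persists on an open interval of $\lambda^2$.}

\section{Masses and Condensate in the Half-Turn Space}

Take $q=2$, a square cross-section of side $L$, and zero Wilson lines, which
are stable by (\ref{hess}). We set $L=1$ and $\tau=\pi^2s/h^2$, and write
\[
\vartheta_2=\sum_ne^{-\tau(n+1/2)^2},\quad \vartheta_3=\sum_ne^{-\tau n^2},\quad
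\vartheta_4=\sum_n(-1)^ne^{-\tau n^2},\quad T=\sum_{k\in2\pi\mathbb Z^2}e^{-sk^2}.
\]
Summing the towers of the previous section gives
\begin{equation}\label{traces}
\Theta_t=3T\vartheta_2,\qquad
\Theta_W=\Theta_Z=\tfrac32T\vartheta_3-\tfrac12\vartheta_4,\qquad \Omega=h .
\end{equation}

We first count the vacua for $h\ge1$. Let $R(s)$ be the ratio of the two vector
terms in (\ref{w}) to the top term, so that $w$ has the sign of $1-R$. Since
$c_W,c_Z\le1$, $\vartheta_4>0$, and $T$ and $\vartheta_3$ decrease, we have
$R\le3\vartheta_3/(4\vartheta_2)$. For $\tau\le3$, Poisson summation gives
\[
\frac{\vartheta_3}{\vartheta_2}
=\frac{\sum_ne^{-\pi^2n^2/\tau}}{\sum_n(-1)^ne^{-\pi^2n^2/\tau}}<1.17,
\]
and so $R<1$.

For $\tau\ge3$ we compare decay rates. The top trace obeys
$-\partial_\tau\ln\Theta_t\ge\frac14$. In the vector spectrum, $\nu=(kh/\pi)^2$
takes the value $0$ once and the value $1$ four times, and all other values are
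at least $4$. Also $\sum e^{-\nu}\le\frac32\vartheta_3(4)^2\vartheta_3(1)<3$.
Hence, for $c\le1$,
\[
-\partial_\tau\ln\Theta_W(s/c)\le\sum\frac\nu c\,e^{-\tau\nu/c}
\le\sum\nu e^{-3\nu}<4e^{-3}+12e^{-8}<0.21 .
\]
So $R$ increases to infinity, and $w$ changes sign exactly once, from positive
to negative, at some $s_1$.

It follows that $e^{s_1x}Q/x=\int e^{(s_1-s)x}w\,ds$ is strictly increasing.
Thus $P'$ changes sign at most once, from positive to negative, and the set
$\{P>0\}$ is an interval. This is the only interval on which $G$ decreases. As
$2U'/x=\lambda^2/(2g_t^4)-G$, we conclude that \textit{for $h\ge L$ and any
$\lambda^2$ the potential has at most one local minimum with $\phi>0$.}

We next evaluate $P$ for $h\ge2$. Put $b_W=c_W/2$ and $b_Z=c_Z/4$. Poisson
summation of (\ref{traces}) along the axis gives
\begin{equation}\label{wimage}
\frac{w(s)}{4\pi s}=T(s)\sum_n(-1)^ne^{-n^2h^2/s}
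-\sum_{V=W,Z}b_V\Big[T(s/c_V)\sum_ne^{-c_Vn^2h^2/s}
-\frac13\sum_{n\ \rm odd}e^{-c_Vn^2h^2/4s}\Big].
\end{equation}
There are three kinds of terms.

The terms with $n=0$ contribute $F(x)-\sum_Vb_VF(c_Vx)$ to $P/2\pi$. By
(\ref{P}) and (\ref{Q}),
\[
F(x)=\frac{x}{2\pi}\Big[\sum_{\ell\in\mathbb Z^2\setminus0}K_2(\sqrt x\,|\ell|)-\frac12\Big],
\qquad -xF'(x)=1+\sum_{k\ne0}\frac{x^2}{(k^2+x)^2}.
\]
The last sum increases with $x$ and is below $0.004x^2$, because
$\sum_{\ell\neq0}|\ell|^{-4}<6.03$. To fix the integration constant we let
$x\to0$, use $K_2(u)\simeq2/u^2$ for $|\ell|\le\rho$ with
$1\ll\rho\ll x^{-1/2}$, and replace the rest of the sum by an integral. We also
use $\sum_{0<|\ell|\le\rho}\ell^{-2}=2\pi\ln\rho+K_S+o(1)$, where
$K_S=2.58498\ldots$ is Sierpi\'nski's constant \cite{Finch}. The result is
\[
F(x)+\ln x\ \to\ \ln C\equiv1+2\ln2-2\gamma_E+K_S/\pi\simeq2.0547 .
\]

The terms with $n\ne0$ and zero transverse momentum have the form
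$4\pi s\,e^{-d^2/4s}$. Such a term contributes $J(d\sqrt x)$ to $P/2\pi$ and
$\frac12N(d\sqrt x)$ to $xQ/4\pi$, where
\[
J(u)=2K_0(u)+uK_1(u),\qquad N(u)=-uJ'(u)=u^2K_2(u).
\]

The terms with both $n\ne0$ and $k\neq0$ change either quantity by at most
$4\sum_{n,k\ne0}K_0(2h|n||k|)<10^{-9}$. We do not display them, and they are
covered by the rounding below. Altogether,
\begin{equation}\label{PQ}
\frac{P}{2\pi}=\sigma\ln\frac Cx+\sum_Vb_V\ln c_V-\Delta(x)+I[J],\qquad
\frac{xQ}{4\pi}=\sigma+x\Delta'(x)+\frac12I[N].
\end{equation}
Here $\Delta$ collects the $k\neq0$ part of the $n=0$ terms, with
$0\le\Delta\le0.002x^2$ and $0\le x\Delta'\le0.004x^2$, and
\[
I[f]=2\sum_{n\ge1}(-1)^nf(2nhM_t)
-2\sum_Vb_V\sum_{n\ge1}\Big[f(2nhM_V)-\frac13f\big((2n-1)hM_V\big)\Big].
\]
Both $J$ and $N$ are positive and decreasing. Pairing neighbouring terms gives
\begin{equation}\label{Ibound}
-2f(2hM_t)-\frac43\sum_Vb_V\sum_{n\ge1}f(2nhM_V)\ \le\ I[f]\ \le\
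\frac23\sum_Vb_Vf(hM_V).
\end{equation}

For comparison with \cite{source} we adopt its inputs $g_t=1/\sqrt2$ and
$m_h=v/2$, so that $p=\pi^2/3$. We take $c_W=0.214$ and $c_Z=0.275$, which give
$\sigma=0.82425$. Equations (\ref{rules}) and (\ref{PQ}) become
\begin{equation}\label{num}
\frac{\pi x}{6}=1.440-\sigma\ln x-\Delta+I[J],\qquad
\kappa=1-\frac{4}{\pi x}\Big(\sigma+x\Delta'+\frac12I[N]\Big).
\end{equation}
For $h\ge2$ and $x\ge1.6$ one has $hM_V>1.15$ and $2hM_t>5$. Tabulated Bessel
functions give
\begin{align*}
J(1.15)&<1.23,& \textstyle\sum_{n\ge1}J(2.3n)&<0.43,& J(5)&<0.028,\\
N(1.15)&<1.54,& \textstyle\sum_{n\ge1}N(2.3n)&<1.08,& N(5)&<0.14 .
\end{align*}
Then (\ref{Ibound}) yields
\begin{equation}\label{Inum}
-0.16<I[J]<0.15,\qquad -0.27<\tfrac12I[N]<0.10 .
\end{equation}

In particular $Q>0$, so $P$ decreases for $x\ge1.6$. In the first equation of
(\ref{num}), the right side exceeds the left by more than $0.04$ at $x=1.6$,
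and falls below it by more than $0.02$ at $x=2$. There is therefore exactly one
root with $x\ge1.6$, and it lies below $2$. At this root the bracket in the
second equation lies between $0.554$ and $0.941$. The constant $W$ and $Z$
modes make $P\to-\infty$ as $x\to0$, so the same $p$ also occurs at a smaller
$x$, with a different $\lambda^2$. The numbers below refer to the largest root.

To find the sign of the vacuum energy we use (\ref{Ibound}) and
$\int_0^\infty J(d\sqrt y)\,dy=8/d^2$:
\[
\int_0^{1.6}\frac{P}{2\pi}\,dy>2.99-\frac{4}{h^2}-\frac{\pi^2}{3h^2}>1 .
\]
Since $P>0$ between $1.6$ and the root, (\ref{rules}) gives $U(x)<U(0)$.

Thus \textit{every square half-turn space with $h\ge2L$ has a stable vacuum
with the observed mass ratios. It lies below the value of the potential at
$\phi=0$, and it satisfies}
\begin{equation}\label{range}
1.26<M_tL<1.42,\qquad 0.25<\kappa<0.65 .
\end{equation}
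The value $\kappa=2/3$ is outside this range for the whole family.

The series can also be summed directly. At $h=2L$ one has $I[J]\simeq-0.015$
and $\frac12I[N]\simeq-0.144$, so that $x\simeq1.79$ and $\kappa\simeq0.51$. For
$h\to\infty$ the sums $I$ vanish and $x\simeq1.807$. In that limit put
$S(M)=\sum_{\ell\neq0}K_1(M|\ell|)/(M|\ell|)$. The Casimir condensate is minus
the $M_t$-derivative of the top Casimir energy density. Together with
(\ref{gap}) at $\mu=M_t$, this gives
\[
\frac{\langle t\bar t\rangle}{M_t^3}=\frac{3}{\pi^2}S(M_t),\qquad
\frac{\lambda^2}{2g_t^4}=\frac{3}{\pi^2}\Big[S(M_t)-\frac{c_W^2}{2}S(M_W)
-\frac{c_Z^2}{4}S(M_Z)-\frac{w_0}{4}\Big].
\]
With $S(M_t)\simeq1.63$, $S(M_W)\simeq17.5$ and $S(M_Z)\simeq12.2$ we find
\begin{equation}\label{final}
M_tL\simeq1.34,\qquad
\frac{\langle t\bar t\rangle}{M_t^3}\simeq0.50,\qquad
\lambda^2\simeq0.12,\qquad \kappa\simeq0.41 .
\end{equation}
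The last three numbers replace $1/3$, $1/6$ and $2/3$. The first ties the
masses to the size of the space.

\section{Conclusion}

We have shown that the Casimir energy can replace the tachyon mass in the
complete Standard Model, with no new fields or interactions. On a torus the
top-quark mechanism is obstructed by the identity (\ref{earnshaw}). On all five
other compact orientable flat topologies it produces a locally stable broken
vacuum. In the half-turn space the broken minimum at zero Wilson lines is
unique, and the condensate and self-couplings follow from the geometry and the
mass ratios.

These results hold at leading order in weak coupling on a fixed background. The
bounds (\ref{range}) and the values (\ref{final}) belong to that order, and we
have not bounded the higher orders at the physical couplings. Tunnelling and
the gravitational back-reaction on the shape of space were not considered. We
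also leave open whether the complete SM has a stable broken vacuum on a torus
without constant top modes.

The solution also shows where the mechanism stops. By (\ref{PQ}) and
(\ref{Inum}), a positive $P$ in the half-turn family requires $M_tL<2.7$ at the
observed mass ratios. The physical masses are thus of order $1/(aL)$, where $a$
is the scale factor, and they decrease as the Universe expands. The mechanism
generates masses in a small Early Universe, but the present electroweak scale
needs another source, and (\ref{final}) is not a prediction for colliders.

\end{document}
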